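\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\DeclareMathOperator{\Sdet}{Sdet}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\card}{card}

\begin{document}
\title[Solution of the Nonsingular Sextic Moment Problem]{Solution of the Nonsingular Sextic\\ Moment Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

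\begin{abstract}
Let $\beta=\{\beta_{ij}\}_{i+j\leq6}$ be a real sequence whose moment matrix $\M(3)$ is positive definite. We attach to $\beta$ an explicit cubic form $\Delta$ on the symmetric $3\times3$ matrices, and show that $\Delta$ has exactly one critical point on the positive definite matrices of determinant one. The critical value $\delta$ decides whether $\beta$ has a representing measure on $\R^2$. If $\delta>0$ it does, and if $\delta<0$ it does not. If $\delta=0$, a measure exists precisely when an associated variety has $10=\rank\M(3)$ points, and it is then unique. The proof rests on a factorization theorem valid in every degree: each nonnegative polynomial in two variables is the Study determinant of a linear pencil of quaternionic matrices. This also reduces the planar moment problem of arbitrary degree to the positivity of an explicit family of quaternionic moment matrices.
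\end{abstract}
\maketitle

\section{\label{Int}Introduction}

Let $\beta\equiv\beta^{(2n)}=\{\beta_{ij}\}_{i,j\geq0,\,i+j\leq2n}$ be a real sequence. The \emph{truncated moment problem} asks whether $\beta$ has a \emph{representing measure}, that is, a positive Borel measure $\mu$ on $\R^2$ with
\[
\beta_{ij}=\int y^ix^j\,d\mu\qquad(i+j\leq2n).
\]
Let $L\equiv L_\beta$ be the \emph{Riesz functional}, $L(y^ix^j):=\beta_{ij}$. The \emph{moment matrix} $\M(n)$ is the matrix of the form $(p,p')\mapsto L(pp')$ in the monomials of degree at most $n$. A representing measure can exist only if $\M(n)\geq0$, and its support has at least $\rank\M(n)$ points.

Curto and Fialkow \cite{CF1} began a search for \emph{concrete} solutions, which can be checked by linear algebra and by solving polynomial equations. In \cite{CF2} they completed such a solution for data with a column relation of degree at most $2$. Together with the nonsingular case \cite{FiNi}, \cite{CY2}, this settles the quartic problem. For the sextic problem, a singular $\M(3)$ confines the measure to a curve of degree at most $3$. After contributions such as \cite{CFM}, \cite{Fia}, \cite{CY1} and \cite{BBS}, the problem on plane cubics was solved by Kummer and Zalar \cite{KuZa}.

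The generic sextic problem, in which $\M(3)>0$, has to our knowledge remained open. It is the first case in which a positive definite moment matrix can fail to have a measure, because of Hilbert's nonnegative sextics that are not sums of squares. The known general criteria involve unknown moments of higher degree \cite{CF1}, \cite{CF3}, or the cone of all nonnegative polynomials \cite{BlFi}, or a hierarchy of semidefinite programs \cite{Nie}. Moreover, Scheiderer \cite{Sche} proved that no semidefinite program of any size describes the closure of the cone of sextic moment sequences.

We show that the problem is nevertheless decided by the sign of one number. To define it, suppose $\M(3)>0$ and let $P_1,\dots,P_{10}$ be a basis of the polynomials of degree at most $3$ with $L(P_rP_s)=\delta_{rs}$. Put $(x_1,x_2,x_3):=(x,y,1)$ and write $P_r=\sum T^r_{abc}x_ax_bx_c$ with $T^r$ symmetric. For a symmetric $3\times3$ matrix $q$ let
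\begin{equation}
\Gamma(q):=\sum_{r=1}^{10}\ \sum_{a,\dots,f=1}^{3}T^r_{abc}T^r_{def}\,\bigl(4q_{ad}q_{be}q_{cf}-3q_{ab}q_{de}q_{cf}\bigr).\label{Gamma}
\end{equation}

We also need a second kind of moment matrix. Let $\HH$ denote the quaternions, with units $\qi,\qj,\qk$. The variables $x,y$ are real and commute with $\HH$, and $L$ acts on $\HH[x,y]$ componentwise. For $\alpha=(\alpha_1,\alpha_2)\in\HH^2$ put
\begin{equation}
G_\alpha:=\begin{pmatrix}b\bar b&-a\bar b\\-b\bar a&a\bar a\end{pmatrix},\qquad a:=x-\alpha_1,\quad b:=y-\alpha_2.\label{G}
\end{equation}
The \emph{twisted moment matrix} $\N(\alpha)$ is the Hermitian $9\times9$ matrix with entries $L(mm'(G_\alpha)_{k\ell})$, where the indices $(k,m)$ and $(\ell,m')$ run through
\[
(1,1),\ (1,y),\ (1,y^2),\ (2,1),\ (2,x),\ (2,y),\ (2,x^2),\ (2,yx),\ (2,y^2).
\]
A vector $\hat v\in\HH^9$ thus lists the coefficients of a column $v=(c,d)^t$ of two polynomials, and $\hat v^*\N(\alpha)\hat v=L(v^*G_\alpha v)$. As usual, the determinant of a Hermitian matrix is the product of its eigenvalues. We define the cubic form
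\begin{equation}
\Delta(q):=\Gamma(q)+\left(\frac{\det\N(-\qi,-\qj)}{\det\M(3)}-\Gamma(I)\right)\det q.\label{Delta}
\end{equation}
Finally, with $\alpha_3:=1$, let $q(\alpha):=(\re\alpha_k\bar\alpha_\ell)_{k,\ell=1}^3$. Every $q\geq0$ with $q_{33}=1$ is such a Gram matrix. Our main result is the following.

\begin{theorem}
\label{main}Let $\beta\equiv\beta^{(6)}$ satisfy $\M(3)>0$. The equations
\begin{equation}
\nabla\Delta(q)=\delta\,q^{-1},\qquad\det q=1\label{crit}
\end{equation}
have exactly one solution $(q_\beta,\delta)$ with $q_\beta>0$, and $\delta=\min\{\Delta(q):q>0,\ \det q=1\}$.

\begin{enumerate}
\item[(i)] If $\delta>0$, then $\beta$ has a representing measure, and so does every sequence sufficiently close to $\beta$.

\item[(ii)] If $\delta<0$, then $\beta$ has no representing measure, and neither does any sequence sufficiently close to $\beta$.

\item[(iii)] If $\delta=0$, choose $\alpha$ with $q(\alpha)$ proportional to $q_\beta$. Then $\N(\alpha)$ has a null vector $\hat v\neq0$; let $\V\subseteq\R^2$ be the zero set of $v^*G_\alpha v$. A representing measure exists if and only if $\card\V\geq\rank\M(3)$. In that case it is unique and $10$-atomic, with support $\V$.
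\end{enumerate}
\end{theorem}

The solution of (\ref{crit}) is easy to locate. On the positive definite cone, $\Delta/\det$ has convex sublevel sets and no critical points off the ray through $q_\beta$ (Lemma \ref{convex}). There is no conflict with \cite{Sche}, since $\Delta$ depends nonlinearly on $\beta$.

\begin{example}
\label{ex}Let $\beta_{00}=\beta_{06}=\beta_{60}=t$, $\beta_{22}=1$ and $\beta_{02}=\beta_{20}=\beta_{04}=\beta_{40}=\beta_{24}=\beta_{42}=2$, and let the other moments vanish. Up to the order of the monomials, $\M(3)$ is the direct sum of $(1)$ and three copies of
\[
\begin{pmatrix}t&2&2\\2&2&1\\2&1&2\end{pmatrix},
\]
so $\M(3)>0$ exactly when $t>8/3$. In Section \ref{examples} we find that
\[
q_\beta=I,\qquad\delta=\frac{(t-3)(13t-18)^2}{(3t-8)^3},
\]
and that $\card\V=8$ when $t=3$. Hence, for $t>8/3$, there is a representing measure if and only if $t>3$.\qed
\end{example}

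Theorem \ref{main} comes from three results. The first is an identity showing that nearly all of the determinant of $\N(\alpha)$ cancels.

\begin{theorem}
\label{identity}If $\M(3)>0$, then $\det\N(\alpha)=\det\M(3)\cdot\Delta(q(\alpha))$ for all $\alpha\in\HH^2$. Moreover, $\Delta(q)>0$ whenever $q\geq0$ has rank $1$ or $2$.
\end{theorem}

The other two hold in every degree. For $n\geq3$ and a quaternionic $(n-1)\times(n-2)$ matrix $\alpha$, we define in Section \ref{planar} a Hermitian $3n\times3n$ matrix $\N_n(\alpha)$. It is linear in $\beta^{(2n)}$ and polynomial in $\alpha$, and $\N_3(\alpha)=\N(\alpha)$.

\begin{theorem}
\label{general}Let $n\geq3$. A sequence $\beta^{(2n)}$ is a limit of sequences with representing measures if and only if $\N_n(\alpha)\geq0$ for all $\alpha$. It has a representing measure if and only if it has an extension $\beta^{(2n+2)}$ with $\N_{n+1}(\alpha)\geq0$ for all $\alpha$.
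\end{theorem}

In one variable, the moment problem rests on the factorization $f=|p|^2$ of nonnegative polynomials. The next theorem is a substitute in two variables. Here $\Sdet$ is the Study determinant, which we recall below.

\begin{theorem}
\label{study}A real polynomial $f(x,y)$ of degree at most $2n$ is nonnegative on $\R^2$ if and only if $f=\Sdet(xB_0+yB_1+B_2)$ for some quaternionic $n\times n$ matrices $B_0,B_1,B_2$.
\end{theorem}

Several earlier ideas enter the proofs. Theorem \ref{study} combines the classical construction of determinantal representations \cite{Dix}, \cite{Bea} with a theorem of Witt \cite{Wit}. It parallels the Helton--Vinnikov theorem \cite{HeVi}, and we project to a line as in Hanselka's proof of that result \cite{Han}. Positivity tests twisted by line bundles occur in Abrahamse's interpolation theorem \cite{Abr} and, for moment problems on cubics, in \cite{KuZa}. Catalecticant matrices twisted by vector bundles were introduced in \cite{LaOt} to bound ranks. For $q(\alpha)>0$, the matrix $G_\alpha$ corresponds to a stable bundle on the projective plane with $c_1=0$ and $c_2=2$, and Barth's parametrization of these bundles by conics \cite{Bar} suggested Theorem \ref{identity}. The closest work on nonnegative sextics is \cite{Ble}, \cite{BHORS} and \cite{KuSc}, which describe how they differ from sums of squares and what their extreme rays are. The even symmetric case, which includes Example \ref{ex}, goes back to \cite{CLR2}.

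Theorems \ref{study}, \ref{general} and \ref{identity} are proved in Sections \ref{factor}, \ref{planar} and \ref{sextic}, and Theorem \ref{main} in Section \ref{proof}. Examples follow in Section \ref{examples}, and Section \ref{application} treats the full moment problem.

We close this section with the standard facts that we use. We identify polynomials of degree at most $k$ with forms of degree $k$ in $x,y,z$. We call $L_\beta$ \emph{positive} if $L_\beta(f)\geq0$ for every nonnegative $f$ of degree at most $2n$. The sequences with representing measures form a convex cone $\mathcal{C}_{2n}$. By separation and the compactness of the unit sphere,
\begin{equation}
\beta\in\overline{\mathcal{C}_{2n}}\iff L_\beta\text{ is positive}\iff L_\beta(f)=\sum_{k=1}^{m}f(p_k)\text{ for some }p_k\in\R^3,\label{dual}
\end{equation}
where $f$ runs through the forms of degree $2n$. Being convex, $\mathcal{C}_{2n}$ contains the interior of its closure.

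For quaternionic matrices see \cite{Asl}, \cite{Zha}. Scalars act on $\HH^r$ from the right. An $r\times r$ matrix $T$ acts $\CC$-linearly on $\HH^r=\CC^{2r}$, and $\Sdet T$ is the determinant of this action. It is a nonnegative, multiplicative, polynomial function of $T$. It is unchanged by permuting rows or columns, and by adding a left multiple of one row, or a right multiple of one column, to another. For block triangular $T$ it is the product of the Study determinants of the diagonal blocks. It equals $|T|^2$ for $r=1$, and $|\det T|^2$ for complex $T$. The determinant of a Hermitian matrix $H$ (the Moore determinant) is a polynomial in the real components of $H$, agrees with the usual one for complex $H$, and satisfies
\begin{equation}
\det(T^*HT)=\Sdet T\cdot\det H.\label{moore}
\end{equation}

Let $A$ be an $r\times(r-1)$ matrix. Choose a unitary $U$ such that $UA$ consists of a square block $A'$ above a zero row. For a column $v$ we get $\Sdet[A\,|\,v]=\Sdet A'\cdot|(Uv)_r|^2$. Hence
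\begin{equation}
\Sdet[A\,|\,v]=v^*G(A)v\label{GA}
\end{equation}
for a unique Hermitian matrix $G(A)\geq0$, which is polynomial in $A$ by polarization. For $A=(a,b)^t$ with $a\neq0$ and $v=(c,d)^t$, the left side is $|a|^2|d-ba^{-1}c|^2$. Expanding this shows that $G(A)$ is the matrix in (\ref{G}).

\section{\label{factor}Nonnegative Polynomials as Quaternionic Determinants}

The proof of Theorem \ref{study} treats one irreducible factor at a time. Let $h\in\CC[x,y,z]$ be an irreducible form of degree $e$ with $h(1,0,0)=1$, and let $C$ be the normalization of the projective curve $h=0$. Let $H$ be the divisor of $z$ on $C$. We set $z=1$, so that $x$ and $y$ are meromorphic functions on $C$. For a divisor $D$ we write $\LL(D)$ for its Riemann--Roch space. Thus $x\in\LL(H)$. Since $(1:0:0)$ is not on the curve, $y\colon C\to\mathbb{P}^1$ has degree $e$ and polar divisor $H$.

\begin{lemma}
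\label{dixon}Let $D$ be a nonspecial divisor with $\LL(D)=0$. Then $V:=\LL(D+H)$ has dimension $e$, and there are unique linear maps $B_1,B_2\colon V\to V$ with
\begin{equation}
xs+y\,B_1s+B_2s=0\qquad(s\in V).\label{mult}
\end{equation}
They satisfy $h=\det(xI+yB_1+zB_2)$.
\end{lemma}

\begin{proof}
The direct image $y_*\mathcal{O}_C(D)$ is a vector bundle of rank $e$ on $\mathbb{P}^1$ with $H^0=H^1=0$. By Grothendieck's splitting theorem it is $\mathcal{O}(-1)^e$. Therefore $\dim V=e$, $\LL(D+2H)=V\oplus yV$, and a basis of $V$ is a basis of the function field $\CC(C)$ over $\CC(y)$. As $xV\subseteq\LL(D+2H)$, we obtain (\ref{mult}). So $-(yB_1+B_2)$ is the matrix of multiplication by $x$ on $\CC(C)$ over $\CC(y)$, and its characteristic polynomial is $h(\,\cdot\,,y,1)$.
\end{proof}

A divisor $D$ as in Lemma \ref{dixon} always exists: subtract general points from a nonspecial divisor. In the following situation it can be chosen with an additional symmetry.

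\begin{lemma}
\label{witt}Suppose that $h$ is real and has only finitely many zeros in $\mathbb{RP}^2$. Then $e$ is even, and $h=\Sdet(xI+yB_1+zB_2)$ with quaternionic matrices $B_1,B_2$ of size $e/2$.
\end{lemma}

\begin{proof}
Complex conjugation acts on $C$, on its divisors, and on its functions by $\bar s(p):=\overline{s(\bar p)}$. It has no fixed point on $C$, because a smooth real curve with one real point has infinitely many. Witt's theorem \cite{Wit} states that $-1$ is a sum of two squares in the function field of a real curve without real points. So there is $\varphi\in\CC(C)$ with $\varphi\bar\varphi=-1$. If $D_0$ is the polar divisor of $\varphi$, then $\operatorname{div}\varphi=\bar D_0-D_0$.

The map $Js:=\varphi\bar s$ is conjugate linear, and $J^2=-1$. If $D=D_0+E$ with $E=\bar E$, then $J$ preserves $\LL(D)$, since $\operatorname{div}\varphi-\bar D=-D$. Hence $\LL(D)$ is a right vector space over $\HH$, with $s\qi:=is$ and $s\qj:=Js$. In particular, its complex dimension is even.

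Start with such a $D$ of large degree, so that $D$ is nonspecial. If $\LL(D)\neq0$, choose $p$ with $\LL(D-p)\neq\LL(D)$. Replacing $D$ by $D-p-\bar p$ lowers the dimension by $1$ or $2$, and so by exactly $2$. By Riemann--Roch the new divisor is still nonspecial. After finitely many steps $\LL(D)=0$, and Lemma \ref{dixon} applies.

Since $H=\bar H$, the space $V$ is quaternionic. The map $J$ commutes with multiplication by $x$ and by $y$, so the uniqueness in (\ref{mult}) shows that $B_1$ and $B_2$ commute with $J$. They are therefore $\HH$-linear, and the complex determinant in Lemma \ref{dixon} is a Study determinant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{study}]
Study determinants are nonnegative. Conversely, let $f\neq0$ be a nonnegative form of degree $2n$. After a real linear change of $x,y,z$ we may assume $f(1,0,0)=1$. Factor $f$ over $\CC$ into irreducible forms that are monic in $x$. The nonreal factors occur in conjugate pairs. A real factor with infinitely many real zeros changes sign at some point where no other factor vanishes, so its multiplicity is even. Thus $f$ is a product of forms $h\bar h$ with $h$ irreducible, and of forms as in Lemma \ref{witt}. The Study determinant of the complex pencil in Lemma \ref{dixon} is $h\bar h$. The direct sum of all these pencils gives
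\begin{equation}
f=\Sdet(xI+yB_1+zB_2),\label{monic}
\end{equation}
with matrices of size $n$.
\end{proof}

For the moment problem it is useful to trade one row and column for a quadratic column.

\begin{proposition}
\label{column}Let $f$ be a nonnegative ternary form of degree $2n$, $n\geq3$. Then $f=\Sdet[A\,|\,v]$, where $A$ is an $(n-1)\times(n-2)$ matrix of quaternionic linear forms and $v$ is a column of quaternionic quadratic forms.
\end{proposition}

\begin{proof}
We may assume (\ref{monic}). Every square quaternionic matrix is similar to an upper triangular one \cite{Zha}, so we may take $B_1$ upper triangular. The last row of the pencil is then $(z\gamma,\ell)$, where $\gamma$ is a constant row of length $n-1$ and $\ell$ is a linear form. Multiplying the first $n-1$ columns by a unitary matrix, we arrange that $\gamma=(0,\dots,0,\varepsilon)$ with $\varepsilon\in\R$. Now
\[
f=\Sdet\begin{pmatrix}A&u&w\\0&\varepsilon z&\ell\end{pmatrix}=\Sdet[A\,|\,\varepsilon zw-u\ell].
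\]
For $\varepsilon z\neq0$, the second equality follows by clearing $\ell$ with the middle column. In general it follows by continuity.
\end{proof}

\section{\label{planar}The Truncated Moment Problem in the Plane}

Fix $n\geq3$ and put $r:=n-2$. For a quaternionic $(r+1)\times r$ matrix $\alpha$ let
\[
A_\alpha:=x\begin{pmatrix}I_r\\0\end{pmatrix}+y\begin{pmatrix}0\\I_r\end{pmatrix}-z\alpha.
\]
Call a column $v$ of $r+1$ quaternionic quadratic forms \emph{reduced} if its first $r$ entries do not involve $x$. A reduced column has $3r+6=3n$ coefficients, which we list in a vector $\hat v$. By (\ref{GA}) there is a unique Hermitian matrix $\N_n(\alpha)$ with
\begin{equation}
\hat v^*\N_n(\alpha)\hat v=L_\beta\bigl(\Sdet[A_\alpha\,|\,v]\bigr)\qquad(v\text{ reduced}).\label{Nn}
\end{equation}
For $n=3$ this is the matrix $\N(\alpha)$ of Section \ref{Int}.

\begin{lemma}
\label{kron}The pencils $SA_\alpha T$, with $S$ and $T$ constant and invertible, are dense among the $(r+1)\times r$ matrices of quaternionic linear forms.
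\end{lemma}

\begin{proof}
Let $A=xA_1+yA_2+zA_3$. Consider the equations $A_2u_k=A_1u_{k+1}$ $(1\leq k<r)$ for $u_1,\dots,u_r\in\HH^r$. These are $r^2-1$ linear equations in $r^2$ unknowns. For $A=A_0$ the solutions are the multiples of the standard basis, so the system has maximal rank there. Cramer's rule over $\R$ gives a solution that is rational in $(A_1,A_2)$ and equals the standard basis at $A_0$. Consequently, for $A$ outside a proper algebraic set, $u_1,\dots,u_r$ is a basis of $\HH^r$ and $A_1u_1,\dots,A_1u_r,A_2u_r$ is a basis of $\HH^{r+1}$. In these bases $A$ has the form $A_\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If $L_\beta$ is positive, then $\N_n(\alpha)\geq0$ by (\ref{Nn}). Suppose conversely that $\N_n(\alpha)\geq0$ for all $\alpha$. The first $r$ rows of $A_\alpha$ form a matrix polynomial that is monic in $x$. By division with remainder, every column of quadratic forms is $A_\alpha\nu+v$, with $\nu$ linear and $v$ reduced. Adding $A_\alpha\nu$ to $v$ does not change $\Sdet[A_\alpha\,|\,v]$. Hence $L_\beta(\Sdet[A_\alpha\,|\,v])\geq0$ for all quadratic columns $v$. Since
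\[
\Sdet[SA_\alpha T\,|\,v]=\Sdet S\cdot\Sdet T\cdot\Sdet[A_\alpha\,|\,S^{-1}v],
\]
Lemma \ref{kron} gives $L_\beta(\Sdet[A\,|\,v])\geq0$ for all linear $A$ and quadratic $v$. By Proposition \ref{column}, $L_\beta$ is positive. With (\ref{dual}) this proves the first assertion.

The second assertion follows from the first, applied in degree $2n+2$, and the truncated Riesz--Haviland theorem \cite{CF3}. That theorem states that $\beta^{(2n)}$ has a representing measure if and only if $L_\beta$ extends to a positive functional on the polynomials of degree at most $2n+2$.
\end{proof}

\section{\label{sextic}The Twisted Moment Matrix of a Sextic Sequence}

In this section $n=3$ and $\M(3)>0$. We prove Theorem \ref{identity} by showing that $\det\N(\alpha)$ is a cubic form in $q(\alpha)$, and then evaluating this form on singular matrices.

\begin{lemma}
\label{cubic}There is a homogeneous cubic polynomial $F$ on the symmetric $3\times3$ matrices such that $\det\N(\alpha)=F(q(\alpha))$ for all $\alpha\in\HH^2$.
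\end{lemma}

\begin{proof}
We first write $\det\N(\alpha)$ in a way that treats $x,y,z$ alike. Let $R_k$ be the right $\HH$-space of quaternionic forms of degree $k$, with its monomial basis, and let $X:=(x,y,z)^t$. For $\omega\in\HH^3\setminus\{0\}$, let $H_\omega$ be the Hermitian $18\times18$ matrix of the form
\[
v\mapsto L\bigl(\Sdet[\,\omega\,|\,X\,|\,v\,]\bigr)\qquad(v\in R_2^3).
\]
Define $K_\omega\colon R_2\oplus R_1\to R_2^3$ by $K_\omega(\sigma,\nu):=\omega\sigma+X\nu$; this is an $18\times9$ matrix. The form is unchanged when $K_\omega(\sigma,\nu)$ is added to $v$, so $H_\omega K_\omega=0$. If $E$ is an $18\times9$ matrix such that $[K_\omega\,|\,E]$ is invertible, put
\begin{equation}
\Phi(\omega):=\frac{\det(E^*H_\omega E)}{\Sdet[K_\omega\,|\,E]}.\label{Phi}
\end{equation}
Any other admissible matrix is $ES+K_\omega S'$ with $S$ invertible. By (\ref{moore}), this replacement multiplies both numerator and denominator by $\Sdet S$. So $\Phi(\omega)$ does not depend on $E$.

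\textbf{Step 1.} If $\omega=(\alpha_1,\alpha_2,1)^t$, then $\Phi(\omega)$ is defined and equals $\det\N(\alpha)$. To see this, let $E$ be the inclusion of the columns $(c,d,0)^t$ with $c$ free of $x$. Put $a=x-\alpha_1z$ and $b=y-\alpha_2z$. A column operation gives
\[
\Sdet\begin{pmatrix}\alpha_1&x&c\\\alpha_2&y&d\\1&z&0\end{pmatrix}=\Sdet\begin{pmatrix}a&c\\b&d\end{pmatrix},
\]
so $E^*H_\omega E=\N(\alpha)$. With $\tau:=\sigma+z\nu$, the map $[K_\omega\,|\,E]$ becomes
\[
(\tau,\nu,c,d)\mapsto(\alpha_1\tau+a\nu+c,\ \alpha_2\tau+b\nu+d,\ \tau).
\]
Since $a$ is monic in $x$, the map $(\nu,c)\mapsto a\nu+c$ is triangular with unit diagonal when monomials are ordered by their degree in $x$. Hence $\Sdet[K_\omega\,|\,E]=1$.

\textbf{Step 2.} For $\lambda,u\in\HH$ with $\lambda\neq0$ and $|u|=1$,
\begin{equation}
\Phi(\omega\lambda)=|\lambda|^6\Phi(\omega),\qquad\Phi(u\omega\bar u)=\Phi(\omega).\label{inv}
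\end{equation}
Indeed, $H_{\omega\lambda}=|\lambda|^2H_\omega$ and $K_{\omega\lambda}=K_\omega\operatorname{diag}(\lambda I_6,I_3)$. So the numerator of (\ref{Phi}) is multiplied by $|\lambda|^{18}$ and the denominator by $|\lambda|^{12}$. For the second identity, conjugate every entry of $H_\omega$, $K_\omega$ and $E$ by $u$. This produces $H_{u\omega\bar u}$ and $K_{u\omega\bar u}$, and preserves both determinants.

\textbf{Step 3.} By (\ref{inv}), the polynomial $\det\N(\alpha)$ is invariant under simultaneous rotation of the imaginary parts of $\alpha_1$ and $\alpha_2$. A rotation-invariant polynomial in two vectors of $\R^3$ is a polynomial in their inner products \cite{Wey}. Thus $\det\N(\alpha)=\Pi(q(\alpha))$ for some polynomial $\Pi$. Let $q(\omega):=(\re\omega_k\bar\omega_\ell)_{k,\ell}$, so that $q(\omega\lambda)=|\lambda|^2q(\omega)$. Steps 1 and 2 give
\[
\Phi(\omega)=F(q(\omega))\quad(\omega_3\neq0),\qquad\text{where }F(q):=q_{33}^3\,\Pi(q/q_{33}).
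\]
The rational function $F$ is homogeneous of degree $3$, and its denominator is a power of $q_{33}$. Definition (\ref{Phi}) does not distinguish any coordinate. So the same argument gives $\Phi(\omega)=F'(q(\omega))$ for $\omega_1\neq0$, where the denominator of $F'$ is a power of $q_{11}$. Every $q>0$ is of the form $q(\omega)$, whence $F=F'$. Therefore $F$ is a polynomial.
\end{proof}

In the next lemma the $P_r$ are regarded as cubic forms.

\begin{lemma}
\label{kernel}For every $\xi\in\CC^3$,
\[
\frac{F(\re\xi\xi^*)}{\det\M(3)}=\sum_{r=1}^{10}|P_r(\xi)|^2=\Gamma(\re\xi\xi^*).
\]
\end{lemma}

\begin{proof}
For the first equality we may assume $\xi_3=1$, by homogeneity and continuity. Let $\alpha=(\xi_1,\xi_2)$, so that $q(\alpha)=\re\xi\xi^*$. Now $a$ and $b$ are complex, and $v^*G_\alpha v=|ad-bc|^2$ for complex $v=(c,d)^t$. So $\N(\alpha)$ is the Gram matrix, for the norm $\|p\|^2=L(|p|^2)$, of the nine polynomials
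\[
-b,\ -by,\ -by^2,\ a,\ ax,\ ay,\ ax^2,\ ayx,\ ay^2.
\]
Together with $1$, they arise from the monomials by a triangular change of basis with diagonal entries $\pm1$. In particular, they span the space $W$ of polynomials of degree at most $3$ that vanish at $\xi$. It follows that $\det\M(3)=\det\N(\alpha)\cdot\operatorname{dist}(1,W)^2$. By the Cauchy--Schwarz inequality,
\[
\operatorname{dist}(1,W)^2=\min\{\|p\|^2:p(\xi)=1\}=\Bigl(\sum_r|P_r(\xi)|^2\Bigr)^{-1}.
\]
This proves the first equality.

For the second, let $\eta:=\bar\xi$, so that $q=\frac12(\xi\eta^t+\eta\xi^t)$, and view $T=T^r$ as a trilinear form. With $m:=T(\xi,\xi,\eta)\,T(\xi,\eta,\eta)$ we have
\[
\sum T_{abc}T_{def}\,q_{ad}q_{be}q_{cf}=\tfrac14P_r(\xi)P_r(\eta)+\tfrac34m,\qquad\sum T_{abc}T_{def}\,q_{ab}q_{de}q_{cf}=m.
\]
Now use (\ref{Gamma}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{identity}]
The matrices $\re\xi\xi^*$ are exactly the positive semidefinite matrices of rank at most $2$. They are Zariski dense in the irreducible cubic hypersurface $\det q=0$. By Lemmas \ref{cubic} and \ref{kernel}, $F/\det\M(3)-\Gamma$ is therefore a constant multiple of $\det q$. Evaluating at $q(-\qi,-\qj)=I$ shows that the constant is the one in (\ref{Delta}). Thus $F=\det\M(3)\cdot\Delta$. Finally, $\Delta(\re\xi\xi^*)=\sum|P_r(\xi)|^2>0$ for $\xi\neq0$.
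\end{proof}

\section{\label{proof}Proof of Theorem \ref{main}}

We keep the assumption $\M(3)>0$. Let $\mathcal{S}$ be the compact convex set of positive semidefinite $3\times3$ matrices of trace $1$, and let $\rho(q):=\Delta(q)/\det q$ for $q>0$. The function $\rho$ is constant on rays. By Euler's identity, (\ref{crit}) says that $\det q=1$, $q$ is a critical point of $\rho$, and $\delta=\rho(q)$. So the following lemma proves the first assertion of Theorem \ref{main}.

\begin{lemma}
\label{convex}On the interior of $\mathcal{S}$, the function $\rho$ has exactly one critical point. This point is a nondegenerate global minimum, and the sublevel sets of $\rho$ are compact and convex.
\end{lemma}

\begin{proof}
By Theorem \ref{identity}, $\Delta>0$ on $\partial\mathcal{S}$. Hence $\rho\to+\infty$ at $\partial\mathcal{S}$, the sublevel sets are compact, and the minimum is attained.

Let $q_s$ $(0\leq s\leq1)$ be a chord through the interior of $\mathcal{S}$ with endpoints on $\partial\mathcal{S}$, and let $t\in\R$. The polynomial $g(s):=\Delta(q_s)-t\det q_s$ has degree at most $3$ and is positive at $0$ and $1$. So $\{s\in[0,1]:g(s)\leq0\}$ is empty or an interval, since two components would account for at least four roots, counted with multiplicity. This proves convexity.

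If $q_{s_0}$ is a critical point and $t=\rho(q_{s_0})$, then $g(s)=(s-s_0)^2\ell(s)$ with $\deg\ell\leq1$. As $\ell$ is positive at both endpoints, it is positive on $[0,1]$. This holds for every chord through $q_{s_0}$. So each critical point is a strict, nondegenerate global minimum, and there is only one.
\end{proof}

\begin{proposition}
\label{positive}$L_\beta$ is positive if and only if $\delta\geq0$.
\end{proposition}

\begin{proof}
If $L_\beta$ is positive, then $\N(\alpha)\geq0$ for all $\alpha$, so $\delta\geq0$ by Theorem \ref{identity}.

Let $\delta\geq0$. By Lemma \ref{convex} and Theorem \ref{identity}, $\det\N(\alpha)>0$ unless $q(\alpha)$ is proportional to $q_\beta$. That condition fixes $\re\alpha_1$ and $\re\alpha_2$. So $\N(\alpha)$ is invertible off an affine subspace of codimension $2$ in $\HH^2=\R^8$, and the set where it is invertible is connected and dense. This set contains $\alpha=0$, where $\N(0)>0$ because it is the Gram matrix of nine independent polynomials. Hence $\N(\alpha)>0$ on a dense set, and $\N(\alpha)\geq0$ everywhere. By Theorem \ref{general} and (\ref{dual}), $L_\beta$ is positive.
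\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) The inequality $\delta>0$ means that $\Delta>0$ on the compact set $\mathcal{S}$. By Theorem \ref{identity}, $\Delta$ depends continuously on $\beta$, so this persists in a neighborhood of $\beta$. By Proposition \ref{positive} the neighborhood lies in $\overline{\mathcal{C}_6}$, and hence its interior lies in $\mathcal{C}_6$.

(ii) By Proposition \ref{positive} and (\ref{dual}), $\beta\notin\overline{\mathcal{C}_6}$.

(iii) Theorem \ref{identity} gives $\det\N(\alpha)=0$, so $\hat v$ exists. The sextic $f:=v^*G_\alpha v$ is nonnegative, and $L(f)=0$. We claim that $f\neq0$. Otherwise $v=(c,d)^t$ would satisfy $a\bar a\,d=b\bar ac$. The right side has degree at most $1$ in $x$, while $a\bar a$ is monic of degree $2$ in $x$. This forces $d=0$ and then $c=0$, a contradiction.

Since $\M(3)>0$ and $L(f)=0$, the form $f$ is not a sum of squares. Choi, Lam and Reznick \cite{CLR1} proved that a nonnegative ternary sextic with more than ten zeros in $\mathbb{RP}^2$ is a sum of squares. So the zero set $Z\subseteq\mathbb{RP}^2$ of $f$ has at most ten points. By Proposition \ref{positive} and (\ref{dual}), $L$ is a sum of point evaluations, necessarily at points of $Z$. As $\rank\M(3)=10$, the set $Z$ has exactly ten points, and they impose independent conditions on cubics.

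If $\card\V\geq10$, then $Z=\V\subseteq\R^2$, and this sum is a $10$-atomic representing measure. Conversely, any representing measure is supported in $\V$ and has at least ten atoms. Its mass at $p\in\V$ is $L(\ell_p)$, where $\ell_p$ is the cubic that equals $1$ at $p$ and $0$ on the rest of $\V$. So it is unique.
\end{proof}

\begin{remark}
Theorem \ref{main} also solves the problem of degree $7$ when $\M(3)>0$. A nonnegative polynomial of degree at most $7$ has degree at most $6$. So if $\delta>0$, then for any moments of degree $7$ the Riesz functional is strictly positive on all such polynomials other than $0$. The sequence is then interior to the moment cone and has a representing measure. If $\delta=0$, one checks the moments of degree $7$ against the only possible measure. If $\delta<0$, there is no measure.
\end{remark}

\section{\label{examples}Some Examples Illustrating Theorem \ref{main}}

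Symmetry simplifies (\ref{crit}). Suppose that $L$, as a functional on ternary sextics, is invariant under an orthogonal matrix $g$. Then $g$ carries orthonormal bases of cubics to orthonormal bases, and (\ref{Gamma}) does not depend on the basis. Hence $\Delta(gqg^t)=\Delta(q)$, and uniqueness gives $gq_\beta g^t=q_\beta$. If such matrices $g$ act irreducibly on $\R^3$, it follows that
\begin{equation}
q_\beta=I,\qquad\delta=\det\N(-\qi,-\qj)/\det\M(3).\label{sym}
\end{equation}

\begin{example}
(Example \ref{ex} continued.) Here $L$ is invariant under all signed permutations of $x,y,z$, so (\ref{sym}) applies. As a basis for the columns $(c,d)^t$, take first $d=-\qk x^2,\,-\qk y^2,\,-\qk,\,-yx,\,-\qj x,\,\qi y$ with $c=0$, and then $c=y^2,\,1,\,-\qj y$ with $d=0$. In this basis $\N(-\qi,-\qj)$ is the real matrix
\[
\begin{pmatrix}
t+2&3&4&0&0&0&1&2&1\\
3&4&3&0&0&0&2&2&2\\
4&3&t+2&0&0&0&2&t&2\\
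0&0&0&3&0&0&2&1&1\\
0&0&0&0&4&0&1&2&-1\\
0&0&0&0&0&3&2&2&-2\\
1&2&2&2&1&2&t+2&4&0\\
2&2&t&1&2&2&4&t+2&0\\
1&2&2&1&-1&-2&0&0&4
\end{pmatrix}.
\]
Its determinant is $(t-3)(13t-18)^2$, while $\det\M(3)=(3t-8)^3$. This gives the stated value of $\delta$. For $t=3$, the vector $(1,-1,-1,-1,0,0,1,0,1)^t$ is a null vector, and the corresponding sextic is
\begin{multline*}
\Sdet\begin{pmatrix}x+\qi&y^2-\qj y\\y+\qj&yx+\qk(1+y^2-x^2)\end{pmatrix}\\
=x^6+y^6+1-x^4y^2-x^2y^4-x^4-y^4-x^2-y^2+3x^2y^2.
\end{multline*}
This is Robinson's polynomial. Its zeros in $\R^2$ are the eight points of $\{-1,0,1\}^2\setminus\{(0,0)\}$, and its other two zeros lie at infinity. So the variety condition fails at $t=3$.\qed
\end{example}

\begin{example}
(The cubic problem on a triangle.) Let $u,v,w$ be barycentric coordinates on a triangle, and let $\Lambda$ be a linear functional on the cubic forms in $u,v,w$. Put $L(p(x^2,y^2,z^2)):=\Lambda(p)$, and let $L$ vanish on the sextic monomials with an odd exponent. Averaging over sign changes shows that $\Lambda$ has a representing measure on the triangle if and only if $L$ is positive. The matrix $\M(3)$ is the direct sum of $(\Lambda(uvw))$ and the three localizing matrices of $u$, $v$ and $w$. If these are positive definite, then $q_\beta$ is diagonal. By Proposition \ref{positive}, a measure then exists if and only if the ternary cubic $\Delta(\operatorname{diag}(q_1,q_2,q_3))$ is nonnegative for $q_1,q_2,q_3>0$.\qed
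\end{example}

\section{\label{application}An Application to the Full Moment Problem}

For $\deg P\leq2$, a full sequence $\beta^{(\infty)}$ has a representing measure supported in $P=0$ as soon as its moment matrix is positive and has the column relation given by $P$. This is a theorem of Stochel, and it fails for certain cubics (see \cite{CF2}). With twisted moment matrices, no restriction on $P$ is needed.

\begin{theorem}
Let $P\in\R[x,y]$. A sequence $\beta^{(\infty)}$ has a representing measure supported in $P=0$ if and only if $L_\beta(P^2)=0$ and $\N_n(\alpha)\geq0$ for all $n\geq3$ and all $\alpha$.
\end{theorem}

\begin{proof}
Necessity follows from (\ref{Nn}). Conversely, Theorem \ref{general} gives a representing measure for every truncation $\beta^{(2n)}$. By \cite{Sto}, a full sequence with this property has a representing measure $\mu$. Since $\int P^2\,d\mu=0$, it is supported in $P=0$.
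\end{proof}

\begin{remark}
(i) When $\delta>0$, Theorem \ref{main} does not determine the least number of atoms. It can exceed $\rank\M(3)$: the rotation-invariant functional on ternary sextics requires $11$ \cite{Rez}. We do not know whether the existence of a $10$-atomic measure can be read off from the real hypersurface $\Delta=0$.

(ii) For $n\geq4$, Theorem \ref{general} requires positivity on a family with $4(n-1)(n-2)$ real parameters. The reduction to a single number in Section \ref{proof} uses the fact that $\Delta$ is a cubic, and we have no analogue of it in higher degree.
\end{remark}

\begin{thebibliography}{BHORS}

\bibitem[Abr]{Abr}M. B. Abrahamse, The Pick interpolation theorem for finitely connected domains, \textit{Michigan Math. J.} 26 (1979), 195--203.

\bibitem[Asl]{Asl}H. Aslaksen, Quaternionic determinants, \textit{Math. Intelligencer} 18 (1996), no. 3, 57--65.

\bibitem[BBS]{BBS}L. Baldi, G. Blekherman and R. Sinn, Nonnegative polynomials and moment problems on algebraic curves, arXiv:2407.06017.

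\bibitem[Bar]{Bar}W. Barth, Moduli of vector bundles on the projective plane, \textit{Invent. Math.} 42 (1977), 63--91.

\bibitem[Bea]{Bea}A. Beauville, Determinantal hypersurfaces, \textit{Michigan Math. J.} 48 (2000), 39--64.

\bibitem[Ble]{Ble}G. Blekherman, Nonnegative polynomials and sums of squares, \textit{J. Amer. Math. Soc.} 25 (2012), 617--635.

\bibitem[BlFi]{BlFi}G. Blekherman and L. Fialkow, The core variety and representing measures in the truncated moment problem, \textit{J. Operator Theory} 84 (2020), 185--209.

\bibitem[BHORS]{BHORS}G. Blekherman, J. Hauenstein, J. C. Ottem, K. Ranestad and B. Sturmfels, Algebraic boundaries of Hilbert's SOS cones, \textit{Compos. Math.} 148 (2012), 1717--1735.

\bibitem[CLR1]{CLR1}M.-D. Choi, T. Y. Lam and B. Reznick, Real zeros of positive semidefinite forms. I, \textit{Math. Z.} 171 (1980), 1--26.

\bibitem[CLR2]{CLR2}M.-D. Choi, T. Y. Lam and B. Reznick, Even symmetric sextics, \textit{Math. Z.} 195 (1987), 559--580.

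\bibitem[CF1]{CF1}R. Curto and L. Fialkow, Solution of the truncated complex moment problem for flat data, \textit{Mem. Amer. Math. Soc.} 119 (1996), no. 568.

\bibitem[CF2]{CF2}R. Curto and L. Fialkow, Solution of the truncated hyperbolic moment problem, \textit{Integral Equations Operator Theory} 52 (2005), 181--218.

\bibitem[CF3]{CF3}R. Curto and L. Fialkow, An analogue of the Riesz--Haviland theorem for the truncated moment problem, \textit{J. Funct. Anal.} 255 (2008), 2709--2731.

\bibitem[CFM]{CFM}R. Curto, L. Fialkow and H. M. M\"oller, The extremal truncated moment problem, \textit{Integral Equations Operator Theory} 60 (2008), 177--200.

\bibitem[CY1]{CY1}R. Curto and S. Yoo, Non-extremal sextic moment problems, \textit{J. Funct. Anal.} 269 (2015), 758--780.

\bibitem[CY2]{CY2}R. Curto and S. Yoo, Concrete solution to the nonsingular quartic binary moment problem, \textit{Proc. Amer. Math. Soc.} 144 (2016), 249--258.

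\bibitem[Dix]{Dix}A. C. Dixon, Note on the reduction of a ternary quantic to a symmetrical determinant, \textit{Proc. Cambridge Philos. Soc.} 11 (1902), 350--351.

\bibitem[Fia]{Fia}L. Fialkow, Solution of the truncated moment problem with variety $y=x^3$, \textit{Trans. Amer. Math. Soc.} 363 (2011), 3133--3165.

\bibitem[FiNi]{FiNi}L. Fialkow and J. Nie, Positivity of Riesz functionals and solutions of quadratic and quartic moment problems, \textit{J. Funct. Anal.} 258 (2010), 328--356.

\bibitem[Han]{Han}C. Hanselka, Characteristic polynomials of symmetric matrices over the univariate polynomial ring, \textit{J. Algebra} 487 (2017), 340--356.

\bibitem[HeVi]{HeVi}J. W. Helton and V. Vinnikov, Linear matrix inequality representation of sets, \textit{Comm. Pure Appl. Math.} 60 (2007), 654--674.

\bibitem[KuZa]{KuZa}M. Kummer and A. Zalar, Positive polynomials and the truncated moment problem on plane cubics, arXiv:2508.13850v1.

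\bibitem[KuSc]{KuSc}A. Kunert and C. Scheiderer, Extreme positive ternary sextics, \textit{Trans. Amer. Math. Soc.} 370 (2018), 3997--4013.

\bibitem[LaOt]{LaOt}J. M. Landsberg and G. Ottaviani, Equations for secant varieties of Veronese and other varieties, \textit{Ann. Mat. Pura Appl.} 192 (2013), 569--606.

\bibitem[Nie]{Nie}J. Nie, The $\mathcal{A}$-truncated $K$-moment problem, \textit{Found. Comput. Math.} 14 (2014), 1243--1276.

\bibitem[Rez]{Rez}B. Reznick, Sums of even powers of real linear forms, \textit{Mem. Amer. Math. Soc.} 96 (1992), no. 463.

\bibitem[Sche]{Sche}C. Scheiderer, Spectrahedral shadows, \textit{SIAM J. Appl. Algebra Geom.} 2 (2018), 26--44.

\bibitem[Sto]{Sto}J. Stochel, Solving the truncated moment problem solves the full moment problem, \textit{Glasg. Math. J.} 43 (2001), 335--341.

\bibitem[Wey]{Wey}H. Weyl, \textit{The Classical Groups}, Princeton University Press, 1939.

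\bibitem[Wit]{Wit}E. Witt, Zerlegung reeller algebraischer Funktionen in Quadrate. Schiefk\"orper \"uber reellem Funktionenk\"orper, \textit{J. Reine Angew. Math.} 171 (1934), 4--11.

\bibitem[Zha]{Zha}F. Zhang, Quaternions and matrices of quaternions, \textit{Linear Algebra Appl.} 251 (1997), 21--57.

\end{thebibliography}
\end{document}
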